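# A Short Proof of Ill Posedness for a Hyperbolic System in Two Space Dimensions

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Bressan [4] showed that systems of Keyfitz–Kranzer type [9] can be ill posed for bounded data in two space dimensions. This note gives a short proof of his result, in which the solutions are written down in closed form.

The Cauchy problem in question, for $u\in\mathbb R^2$ and $x\in\mathbb R^2$, is

$$u_t+\operatorname{div}\big(f(|u|)\,u\big)=0, \tag{1.1}$$

$$u(0,x)=\bar u(x). \tag{1.2}$$

Here $f=(f_1,f_2)$, and (1.1) is read separately for each component of $u$. Put $F(\rho)\doteq\rho f(\rho)$. The method of solution considered in [4] treats modulus and direction one after the other.

**1.** The modulus $\rho=|u|$ is taken to be the entropy solution of

$$\rho_t+\operatorname{div}F(\rho)=0,\qquad \rho(0,\cdot)=|\bar u|. \tag{1.3}$$

**2.** The direction $\theta=u/|u|$ is kept constant along the trajectories of

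$$\dot x=f\big(\rho(t,x)\big). \tag{1.4}$$

By an entropy solution of (1.3) we mean a bounded function, continuous in $t$ with values in $\mathbf L^1_{\rm loc}$, which takes the initial value and satisfies $\eta(\rho)_t+\operatorname{div}q(\rho)\le 0$ for all the pairs

$$\eta(\rho)=|\rho-\kappa|,\qquad q(\rho)=\operatorname{sign}(\rho-\kappa)\big(F(\rho)-F(\kappa)\big),\qquad\kappa\in\mathbb R. \tag{1.5}$$

For Lipschitz $F$ there is at most one such function on any time interval $[0,T]$, by Kruzhkov's theorem [10]. This is the only result that we quote without proof.

In one space dimension the method succeeds whenever $F$ is Lipschitz and $|\bar u|$ lies between two positive constants [4]. To see that it fails in the plane, we use the same flux as in [4]. With $\mathbf e_1,\mathbf e_2$ the coordinate vectors, this is

$$F(\rho)\doteq\begin{cases}0&\text{if }\rho\le1,\\ (1-\rho)\,\mathbf e_1&\text{if }1\le\rho\le2,\\ (\rho-3)\,\mathbf e_1&\text{if }2\le\rho\le3,\\ (\rho-3)\,\mathbf e_2&\text{if }\rho\ge3.\end{cases} \tag{1.6}$$

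**Theorem.** *Let $F$ be given by (1.6), and fix $\beta\in\,]0,\pi/2[$. There are initial data $\bar u_n\to\bar u$ in $\mathbf L^1_{\rm loc}(\mathbb R^2)$, all with values in the set*

$$K\doteq\big\{\rho\,(\cos\beta,\ \pm\sin\beta)\ ;\ \rho=2,3,4\big\},$$

*with the following properties.*

**(i)** *For the data $\bar u_n$, steps 1–2 are well defined and produce a piecewise constant weak solution $u_n$ of (1.1) for all $t\ge0$.*

**(ii)** *For every $t>0$, no subsequence of $u_n(t,\cdot)$ converges in $\mathbf L^1_{\rm loc}(\mathbb R^2)$. Nor does any subsequence of $u_n$ converge in $\mathbf L^1_{\rm loc}([0,t]\times\mathbb R^2)$.*

**(iii)** *The $u_n$ have a weak\* limit, which is a weak solution of (1.1)–(1.2) if and only if $\cos\beta\le1/3$.*

**(iv)** *For the data $\bar u$, on no interval $[0,T]$ with $T>0$ is there a weak solution of (1.1)–(1.2) whose modulus is the entropy solution of (1.3).*

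The convex hull of $K$ does not contain the origin. Parts (i)–(iii) are the result of [4], and (iv) spells out the failure of the method at the limit data.

The flux, the three values of $\rho$, and the idea of a dyadic cascade placed in diagonal strips are Bressan's. His proof follows particles through moving rectangles. It uses three arrays of rectangles at each scale, and reads the composition of the three resulting shifts from a picture. Here we take $(t-x_1-x_2)/3$ as a new time. The problem then becomes linear transport by a shear that we are free to prescribe. One shear per scale is enough, and its effect is the one-line identity (2.6).

Refining a dyadic pattern in finite time is a device that goes back to Aizenman [1] and Depauw [8]. Our shear is a version of one half of the familiar two-shear refinement of a chessboard, used for instance in [5]. Crippa and De Lellis [6], motivated by (1.1), used Depauw's field to construct oscillating solutions of transport equations in three or more space dimensions. For data with $|\bar u|\in BV_{\rm loc}$, well posedness was established in [2, 3], although the $BV$ norm of $u$ can blow up [7].

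## 2 - A counterexample

Steps 1–4 prove the ill posedness, that is, (i) and (ii). Steps 5 and 6 prove (iii) and (iv). Derivatives are taken in the sense of distributions.

**1. A new time.** Set

$$s\doteq\frac{t-x_1-x_2}{3},$$

and use $(s,x)$ as linear coordinates on space-time. We write $\operatorname{div}$ for the divergence in $x$ at fixed $t$, and $\operatorname{Div}$ for the divergence in $x$ at fixed $s$. For bounded $A$ and $B=(B_1,B_2)$, the chain rule gives

$$A_t+\operatorname{div}B=\tfrac13\,(A-B_1-B_2)_s+\operatorname{Div}B. \tag{2.1}$$

The flux (1.6) satisfies

$$F_1(\rho)+F_2(\rho)=\rho-3\qquad\text{for }2\le\rho\le4. \tag{2.2}$$

Hence, for any measurable $\rho$ with values in $[2,4]$ and any bounded $w$,

$$(\rho w)_t+\operatorname{div}\big(F(\rho)\,w\big)=w_s+\operatorname{Div}\big(F(\rho)\,w\big). \tag{2.3}$$

**2. One shear per scale.** For $k\ge0$, let

$$s_k\doteq-2^{-k},\qquad I_k\doteq[s_k,s_{k+1}[\,,\qquad r_k(x)\doteq\begin{cases}(-1)^{\lfloor2^kx_1\rfloor}&\text{if $k$ is even,}\\ (-1)^{\lfloor2^kx_2\rfloor}&\text{if $k$ is odd.}\end{cases}$$

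For $n=1,2,\dots,\infty$, define

$$\rho_n\doteq\begin{cases}3+(-1)^k&\text{if $s\in I_k$ for some $k<n$, and $r_k(x)\ne r_{k+2}(x)$,}\\ 3&\text{otherwise.}\end{cases} \tag{2.4}$$

For $s\in I_k$ with $k<n$ we then have $F(\rho_n)=b_k(x)$, where

$$b_k\doteq\begin{cases}0&\text{where }r_k=r_{k+2},\\ \mathbf e_2&\text{where $r_k\ne r_{k+2}$, if $k$ is even,}\\ -\mathbf e_1&\text{where $r_k\ne r_{k+2}$, if $k$ is odd.}\end{cases} \tag{2.5}$$

For all other $s$ we have $F(\rho_n)=0$.

The field $b_k$ is a shear. It points along the coordinate on which $r_{k+1}$ depends, while $b_k$, $r_k$ and $r_{k+2}$ depend only on the other coordinate. The interval $I_k$ has length $2^{-k-1}$, which is half a period of $r_{k+1}$. So during $I_k$ the shear leaves $r_k$ unchanged, and reverses the sign of $r_{k+1}$ exactly where $r_kr_{k+2}=-1$. In formulas,

$$(r_kr_{k+1})\big(x-2^{-k-1}b_k(x)\big)=r_k\cdot(r_kr_{k+2})\,r_{k+1}=r_{k+1}r_{k+2}, \tag{2.6}$$

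the last two expressions being evaluated at $x$. For finite $n$, put

$$\sigma_n\doteq\begin{cases}(r_0r_1)(x)&\text{if }s<s_0,\\ (r_kr_{k+1})\big(x-(s-s_k)\,b_k(x)\big)&\text{if }s\in I_k,\ k<n,\\ (r_nr_{n+1})(x)&\text{if }s\ge s_n.\end{cases} \tag{2.7}$$

We claim that, on all of space-time,

$$\operatorname{Div}F(\rho_n)=0,\qquad(\sigma_n)_s+\operatorname{Div}\big(F(\rho_n)\,\sigma_n\big)=0. \tag{2.8}$$

The first equation holds because each $b_k$ is a shear. The second holds in the interior of each slab $s\in I_k$, $k<n$, because on each line in the direction of the shear $\sigma_n$ is a wave travelling with the constant velocity $b_k$. It is trivial for $s<s_0$ and for $s>s_n$. Finally, (2.6) shows that $s\mapsto\sigma_n(s,\cdot)$ is continuous in $\mathbf L^1_{\rm loc}$, so no term arises on the planes $s=s_k$.

**3. The solutions.** For $t\ge0$ define

$$u_n\doteq\begin{cases}\rho_n\,(\cos\beta,\ \sigma_n\sin\beta)&\text{if }x_1+x_2>0,\\ 3\,(\cos\beta,\ \sin\beta)&\text{if }x_1+x_2\le0,\end{cases}\qquad\quad\bar u_n\doteq u_n(0,\cdot). \tag{2.9}$$

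In the second region $s\ge0$, so $\rho_n=3$ there. Thus $u_n$ takes values in $K$, and $|u_n|=\rho_n$. Moreover $u_n$ is constant on the cells cut out by a locally finite family of planes, none of the form $t=\text{const}$. In particular it is continuous in $t$ with values in $\mathbf L^1_{\rm loc}$. Three checks now prove (i).

*The system.* By (2.3) and (2.8), the function $\rho_n(\cos\beta,\sigma_n\sin\beta)$ solves (1.1) on all of space-time. On the set $\{t>0,\ x_1+x_2\le0\}$ it is independent of $t$ and has zero flux. The same is true of the constant that replaces it there in (2.9). The replacement therefore changes neither term of (1.1), and $u_n$ is a weak solution.

*The modulus.* Any pair (1.5) is Lipschitz and satisfies $q'=\eta'F'$ a.e. Hence $\eta-q_1-q_2$ is constant on $[2,4]$, while $q_1$ is constant on $[3,4]$ and $q_2$ is constant on $[2,3]$. By (2.1),

$$\eta(\rho_n)_t+\operatorname{div}q(\rho_n)=\operatorname{Div}q(\rho_n)=0. \tag{2.10}$$

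To see the last equality, fix $s$. If $s\in I_k$ with $k<n$ even, then $q_1(\rho_n)$ is constant and $q_2(\rho_n)$ depends only on $x_1$. The case of odd $k$ is symmetric, and for the remaining $s$ the function $\rho_n$ is constant. So $\rho_n$ is the entropy solution of (1.3) with data $|\bar u_n|$.

*The direction.* Along a solution of (1.4), the identity (2.2) gives

$$\dot s=\tfrac13\big(1-f_1(\rho_n)-f_2(\rho_n)\big)=1/\rho_n.$$

Thus $s$ is a bi-Lipschitz parameter, and (1.4) is equivalent to $dx/ds=F(\rho_n)$. During $I_k$, $k<n$, the coordinate on which $b_k$ depends does not change, so the motion is uniform with velocity $b_k$. For all other $s$ the point is at rest. Exactly one trajectory therefore passes through each point of space-time, and $\sigma_n$ is constant along it by (2.6)–(2.7). Points with $x_1+x_2\le0$ are at rest for all $t\ge0$, so no trajectory passes from one region in (2.9) to the other. Hence $u_n/|u_n|$ is constant along trajectories.

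**4. Loss of compactness.** Define $\sigma_\infty$ by the first two lines of (2.7) for $s<0$, and set $\sigma_\infty\doteq0$ for $s\ge0$. Let $u_\infty$ be given by (2.9) with $n=\infty$, and put $\bar u\doteq u_\infty(0,\cdot)$. This function takes values in $K$, because $s<0$ when $t=0<x_1+x_2$.

For $s<s_n$ we have $\rho_n=\rho_\infty$ and $\sigma_n=\sigma_\infty$. Consequently

$$u_n(t,x)=u_\infty(t,x)\qquad\text{unless}\quad0<x_1+x_2\le t+3\cdot2^{-n}. \tag{2.11}$$

Taking $t=0$ gives $\bar u_n\to\bar u$ in $\mathbf L^1_{\rm loc}$. On the other hand, in the wedge

$$W\doteq\{(t,x)\ ;\ 0<x_1+x_2<t\}$$

we have $s>0$, and so

$$u_n=3\,(\cos\beta,\ r_nr_{n+1}\sin\beta),\qquad u_\infty=(3\cos\beta,\ 0). \tag{2.12}$$

The product $r_nr_{n+1}$ has mean zero on every dyadic square of side $2^{-n}$, so it tends weakly\* to zero. By (2.11)–(2.12), $u_n$ tends weakly\* to $u_\infty$, both at each fixed time and in space-time. A strongly convergent subsequence would have the same limit. This is impossible for $t>0$, since on $W$ we have $|u_n|=3$ and $|u_\infty|=3\cos\beta<3$. This proves (ii).

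**5. The weak limit.** The velocities $f(|u_n|)=f(\rho_n)$ converge boundedly and pointwise to $f(\rho_\infty)$. Passing to the limit in the weak form of (1.1), we find that $u_\infty$ solves the linear problem

$$v_t+\operatorname{div}\big(f(\rho_\infty)\,v\big)=0,\qquad v(0,\cdot)=\bar u. \tag{2.13}$$

Almost everywhere outside $W$ we have $|u_\infty|=\rho_\infty$, while inside $W$ we have $f(\rho_\infty)=0$. By (2.12), therefore,

$$(u_\infty)_t+\operatorname{div}\big(f(|u_\infty|)\,u_\infty\big)=\Big(F(3\cos\beta)\cdot\nabla\mathbf 1_W,\ 0\Big).$$

By (1.6), the vector $F(3\cos\beta)$ is zero if $\cos\beta\le1/3$, and is a nonzero multiple of $\mathbf e_1$ otherwise. Since $\partial_{x_1}\mathbf 1_W\ne0$, this proves (iii).

**6. Nonexistence.** The computation (2.10) also applies to $n=\infty$. At every time $t$, the functions $\rho_n$ and $\rho_\infty$ differ only on a strip of width at most $3\cdot2^{-n}$, so $\rho_\infty$ is continuous in $t$ with values in $\mathbf L^1_{\rm loc}$. It is thus the entropy solution of (1.3).

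Suppose that $v$ is a weak solution of (1.1)–(1.2) on $[0,T]$ with $|v|=\rho_\infty$. Then $v$ solves (2.13), as does $u_\infty$. Put $z\doteq(v-u_\infty)/\rho_\infty$ for $0<t<T$, and $z\doteq0$ for $t\le0$. By (2.3),

$$z_s+\operatorname{Div}\big(F(\rho_\infty)\,z\big)=0\qquad\text{in the half-space }\Omega\doteq\{t<T\}.$$

We show that $z=0$ a.e. in $\Omega$. For $s<s_0$ the equation reads $z_s=0$. At fixed $x$, decreasing $s$ leads into the region $t<0$, so $z=0$ for $s<s_0$.

Assume that $z=0$ for $s<s_k$. Then $z_s+\operatorname{Div}(b_kz)=0$ throughout $\Omega\cap\{s<s_{k+1}\}$. Over each open strip of the $x$-plane where $b_k$ is constant, this equation has constant coefficients, so $z$ is constant along almost every line $dx/ds=b_k$. Followed backward, such a line stays over the strip, stays in $\Omega$ because $dt/ds>0$, and enters the region $s<s_k$. Hence $z=0$ for $s<s_{k+1}$.

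By induction, $z=0$ for $s<0$. Since $F(\rho_\infty)=0$ for $s\ge0$, the equation now reduces to $z_s=0$ in all of $\Omega$, and so $z=0$. Therefore $v=u_\infty$, which contradicts $|u_\infty|<\rho_\infty$ on $W$. This proves (iv). ∎

## 3 - Concluding remarks

**1.** The second concluding remark of [4] leaves open whether the same behavior can occur for a smooth flux. A small change in the construction shows that it can.

Choose $\chi\in C^\infty(\mathbb R)$ with $\chi=1$ for $\rho\le2$ and $\chi=0$ for $\rho\ge4$. Let $F$ be a $C^\infty$ flux which vanishes for $\rho\le1/2$ and satisfies

$$F(\rho)=(\rho-3)\Big(\chi(\rho)\,\mathbf e_1+\big(1-\chi(\rho)\big)\,\mathbf e_2\Big)\qquad\text{for }\rho\ge1.$$

Then $F$ is globally Lipschitz, $F(3)=0$, and (2.2)–(2.3) hold for $\rho\in[1,5]$. Modify (2.4) by setting

$$\rho_n\doteq3+2(-1)^k\qquad\text{if $s\in I_k$, $k<n$, and $r_k(x)=r_{k+2}(x)$,}$$

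and again let $b_k$ denote $F(\rho_n)$ in the slab $s\in I_k$.

The value $0$ in (2.5) becomes $2\mathbf e_2$ for even $k$ and $-2\mathbf e_1$ for odd $k$. The corresponding displacement is a full period of $r_{k+1}$, so (2.6) still holds. In the proof of (2.10), $\eta-q_1-q_2$ is now constant on $[1,5]$. Also $q_1$ is constant on $[4,5]$ and $q_2$ is constant on $[1,2]$, and these intervals contain the values of $\rho_n$ in the even and odd slabs respectively.

The remaining arguments for (i), (ii) and (iv) are unchanged. These three statements thus hold for a $C^\infty$ flux, with $\rho=1,\dots,5$ in the definition of $K$. The flux is still affine on two intervals, and we claim nothing about genuinely nonlinear fluxes.

**2.** The example extends to any larger number of space variables and components. One takes solutions independent of the extra variables, with the extra components equal to zero.

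**3.** The $k$-th strip of $|\bar u|$ has width of order $2^{-k}$ and oscillates at the scale $2^{-k}$. All the strips therefore contribute comparable amounts to the total variation per unit length, and the sum diverges. The modulus $|\bar u|$ fails to be in $BV_{\rm loc}$ only along the line $x_1+x_2=0$, which is enough to place it outside the theory of [2, 3].
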